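\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\title{Property (T) is an open condition for quantum groups\\ and tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shalom proved that every discrete Kazhdan group is a quotient of a finitely presented Kazhdan group. We prove the corresponding theorem for discrete quantum groups, for rigid $C^*$-tensor categories and for standard invariants of subfactors. More is true: property (T) is inherited by anything that satisfies finitely many suitable relations up to a small error, and the loss in the spectral gap can be made arbitrarily small. These results come from one criterion with absolute constants. If the spectrum of the Laplacian misses an interval $(a,10a)$ with $0<a\le 1/2$, then it misses $(0,10a)$. The criterion also yields finite certificates for property (T), and a restriction on the eigenvalues of principal graphs.
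\end{abstract}

\noindent{\em Keywords: property (T), discrete quantum group, CQG algebra, rigid $C^*$-tensor category, planar algebra, finite presentation, spectral gap}

\tableofcontents

\section*{Introduction}

A discrete group with Kazhdan's property (T) is finitely generated, but it need not be finitely presented; $SL_3(\mathbb F_p[t])$ is a standard example \cite[\S3.4]{BHV}. Shalom \cite[Theorem 6.7]{Sha} showed that finitely many of the relations are nevertheless responsible for the property. Every Kazhdan group is a quotient of a finitely presented one, and the Kazhdan groups form an open subset of the space of marked groups. Ozawa \cite{Oza16} later explained this by showing that property (T) is witnessed by a single identity in the group algebra.

Property (T) has two established quantum versions. The first, for discrete quantum groups, is due to Fima \cite{Fim}, and was developed further in \cite{Kye,DSV}. The second was introduced by Popa for standard invariants of subfactors \cite{Pop}, and extended to rigid $C^*$-tensor categories by Popa and Vaes \cite{PV} (see also \cite{NY}). Both have examples that do not come from groups \cite{Ara,PV,VV}.

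Much of the classical theory has been carried over to both settings. Finite generation is proved in \cite{Fim,PV}, the Delorme--Guichardet theorem in \cite{Kye,PSV}, and \.Zuk's criterion by Vaes and Valvekens in \cite{VV}. The last of these is the closest earlier result that I know of. It gives a \emph{sufficient} condition for property (T) which involves only a finite part of the structure. This leaves the question of whether property (T) is \emph{always} caused by a finite part of the structure. To my knowledge, that question has not been answered for either notion.

We answer it affirmatively for both. Theorems \ref{th.cover} and \ref{th.catcover} and Corollary \ref{cor.planar} say the following.
\begin{itemize}
\item A discrete quantum group with property (T) is a quotient of a finitely presented one with property (T).
\item A rigid $C^*$-tensor category with property (T) receives a dominant unitary tensor functor from one that has property (T) and is generated by finitely many morphisms.
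\item A subfactor planar algebra with property (T) contains a finitely generated planar subalgebra with property (T).
\end{itemize}
Relations in a group either hold or fail, whereas relations in a Hopf algebra or a tensor category have complex coefficients and can be perturbed. Our openness theorem (Theorem \ref{th.lsc}) allows for this. It asks only that the relations hold approximately, and it does not assume that the nearby quantum groups are unimodular.

The proofs use neither cocycles nor conditionally negative definite functions. The spectrum of a Laplacian cannot suddenly grow under a small perturbation, so a compact interval free of spectrum stays free of spectrum. The difficulty is that new spectrum might appear arbitrarily close to $0$. We exclude this by looking at the tensor square of an eigenvector: a small nonzero spectral value $\lambda$ forces another one in $(\lambda,10\lambda)$. Amplifying almost invariant vectors by tensor products is a classical device in the study of property (T), as in \cite{AW}, and products of eigenfunctions were used by Li \cite{Li} to bound eigenvalue gaps on homogeneous manifolds. The resulting criterion is also similar in form to Knabe's finite-size criterion for spin chains \cite{Kna}.

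The paper is arranged as follows.

Section \ref{se.prel} introduces the two Laplacians and translates property (T) into a statement about their spectra.

Section \ref{se.gap} proves the spectral criterion, Theorem \ref{th.gap}.

In Section \ref{se.lsc} we deduce that the spectral gap is lower semicontinuous.

Section \ref{se.appl} contains the consequences: finitely presented covers of quantum groups (\S\ref{subse.cover}), their analogues for categories and planar algebras (\S\ref{subse.catcover}), stability under deformation (\S\ref{subse.def}), and certificates (\S\ref{subse.cert}).

Section \ref{se.graphs} records what the criterion says about fusion categories and finite principal graphs.

\section{Preliminaries}\label{se.prel}

Algebras are complex and unital, and so are their representations. We will repeatedly use the following fact about a self-adjoint element $L$ of a $C^*$-algebra. A real number $\lambda$ is in the spectrum of $L$ if and only if some state $\omega$ satisfies $\omega((L-\lambda)^2)=0$. We call such an $\omega$ an \emph{eigenstate} for $\lambda$. Its GNS vector is an eigenvector of $L$, and $\omega(xL)=\omega(Lx)=\lambda\omega(x)$ for all $x$.

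\subsection{CQG algebras and their Laplacians}\label{subse.cqg}

General references are \cite[Chapter 11]{KS} and \cite{NT}. A \emph{CQG algebra} is a Hopf $*$-algebra $(A,\Delta,\varepsilon,S)$ spanned by the entries of its unitary corepresentations. These are the unitary matrices $u\in M_n(A)$ with
\[
\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj},\qquad \varepsilon(u_{ij})=\delta_{ij}.
\]
We regard $A$ as the group algebra of a discrete quantum group, so that quotients of the quantum group correspond to quotient Hopf $*$-algebras of $A$. The universal $C^*$-envelope of $A$ is denoted by $C^*(A)$.

A \emph{marked} CQG algebra of size $n$ is a pair $(A,u)$, where $u\in M_n(A)$ is a unitary corepresentation whose entries generate $A$ as a $*$-algebra. Put $b=u-1\in M_n(A)$. Unitarity gives $b^*b=bb^*=-(b+b^*)$. Taking traces, we get three expressions for the \emph{Laplacian}:
\begin{equation}\label{eq.L}
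L=-\sum_i(b_{ii}+b_{ii}^*)=\sum_{i,j}b_{ij}^*b_{ij}=\sum_{i,j}b_{ij}b_{ij}^*.
\end{equation}
Let $\sigma(A,u)\subset[0,\infty)$ be the spectrum of $L$ in $C^*(A)$. It contains $\varepsilon(L)=0$. The \emph{spectral gap} is
\[
\kappa(A,u)=\inf\big(\sigma(A,u)\setminus\{0\}\big)\in[0,\infty].
\]

\begin{definition}
A vector $\xi$ in a $*$-representation of $A$ is \emph{invariant} if $x\xi=\varepsilon(x)\xi$ for all $x\in A$. A net of unit vectors is \emph{almost invariant} if $\|x\xi_i-\varepsilon(x)\xi_i\|\to0$ for all $x\in A$. We say that $A$ has \emph{property (T)} if every $*$-representation with almost invariant vectors has a nonzero invariant vector.
\end{definition}

This is Fima's property (T) for the associated discrete quantum group, in the form used in \cite{Kye}. We need two results from \cite[\S3]{Fim}. A CQG algebra with property (T) is finitely generated, and so admits a marking. It is also of Kac type, meaning that $S^2=\mathrm{id}$.

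\begin{lemma}\label{le.Tcqg}
Let $(A,u)$ be a marked CQG algebra. Then $A$ has property (T) if and only if $\kappa(A,u)>0$.
\end{lemma}
\begin{proof}
For a net of unit vectors, the elements $x$ with $\|x\xi_i-\varepsilon(x)\xi_i\|\to0$ form a subalgebra. By \eqref{eq.L}, the net is therefore almost invariant exactly when $\langle L\xi_i,\xi_i\rangle\to0$. Likewise, the invariant vectors are those in $\ker L$. This shows that $\kappa(A,u)>0$ implies property (T).

If $\kappa(A,u)=0$, take a faithful representation of $C^*(A)$ and restrict it to the invariant subspace $(\ker L)^\perp$. On that subspace $L$ is injective and has $0$ in its spectrum, so property (T) fails.
\end{proof}

\subsection{Finite presentations}\label{subse.fp}

We call a CQG algebra \emph{finitely presented} if it is finitely presented as a $*$-algebra. A \emph{relation} of $(A,u)$ is a noncommutative $*$-polynomial $r$ in $n^2$ variables such that $r(u)=0$ in $A$.

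Chirvasitu \cite[\S2]{Chi} showed that the category of CQG algebras is locally finitely presentable, using as generators the universal algebras $A_u(Q)$ of Van Daele and Wang \cite{VDW}. We need the following concrete form of that approximation.

\begin{lemma}\label{le.fp}
Let $(A,u)$ be a marked CQG algebra. There are finitely presented marked CQG algebras $(A_m,u_m)$, $m\ge1$, with surjective Hopf $*$-algebra maps $A_m\to A$ taking $u_m$ to $u$, such that every relation of $(A,u)$ is a relation of $(A_m,u_m)$ for all large $m$.
\end{lemma}
\begin{proof}
Write $\overline u=(u_{ij}^*)$. There is a positive invertible scalar matrix $Q$ such that $Q^{1/2}\overline uQ^{-1/2}$ is unitary. The CQG algebra $A_u(Q)$ is the $*$-algebra generated by the entries of a matrix $v$, subject to the unitarity of $v$ and $Q^{1/2}\overline vQ^{-1/2}$. Hence $v\mapsto u$ defines a surjective Hopf $*$-algebra map $\pi:A_u(Q)\to A$.

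Let $D_m$ be the span of the monomials of length at most $m$ in the $v_{ij}$ and $v_{ij}^*$. It is a finite-dimensional subcoalgebra, stable under $*$ and $S$. The space $D_m\cap\ker\pi$ is the kernel of a coalgebra map, so it is a coideal, and it too is stable under $*$ and $S$. The ideal $J_m$ that it generates is thus a finitely generated Hopf $*$-ideal. The $J_m$ increase to $\ker\pi$, and we take $A_m=A_u(Q)/J_m$.
\end{proof}

\subsection{Tensor categories}\label{subse.cat}

A \emph{tensor category} will mean an essentially small, strict, rigid $C^*$-tensor category with simple unit $\one$, closed under subobjects and finite direct sums. We refer to \cite[Chapter 2]{NT} for the facts in this subsection.

Each object $Y$ has a conjugate $\overline Y$ and a \emph{standard} solution $s:\one\to Y\otimes\overline Y$, $t:\one\to\overline Y\otimes Y$ of the conjugate equations. Standardness means that
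\[
s^*(T\otimes1)s=t^*(1\otimes T)t\qquad\text{for all }T\in\End(Y).
\]
Such a solution is unique up to a unitary. The common value above is the categorical trace $\Tr T$, and $d(Y)=\Tr 1_Y$. We give $\End(Y)$ the inner product $\Tr(T_2^*T_1)$, with norm $\|\cdot\|_2$. Every nonzero projection has trace at least $1$, so diagonalizing gives
\begin{equation}\label{eq.21}
\|T\|_2\le\Tr T\qquad\text{whenever }T\ge0.
\end{equation}

The \emph{Fourier transform} $F_Y:\End(\overline Y\otimes Y)\to\End(Y\otimes\overline Y)$ and its inverse are
\begin{equation}\label{eq.F}
\begin{aligned}
F_Y(T)&=(1\otimes1\otimes s^*)(1\otimes T\otimes1)(s\otimes1\otimes1),\\
F_Y^{-1}(T)&=(t^*\otimes1\otimes1)(1\otimes T\otimes1)(1\otimes1\otimes t).
\end{aligned}
\end{equation}
Because the solution is standard, $F_Y$ is unitary. Since $F_Y(tt^*)=1$, it follows that
\begin{equation}\label{eq.trF}
\Tr F_Y(T)=t^*Tt.
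\end{equation}

The \emph{fusion algebra} $\mathbb C[\C]$ has the classes $[\alpha]$, $\alpha\in\Irr\C$, as a basis. Its product comes from $\otimes$, and $[\alpha]^*=[\overline\alpha]$. Given a function $\varphi:\Irr\C\to\mathbb C$, let $\varphi_Y$ be the central element of $\End(Y)$ that acts by $\varphi(\alpha)$ on the $\alpha$-isotypic part. Define a functional on $\mathbb C[\C]$ by $\omega_\varphi([Y])=\Tr\varphi_Y$.

Suppose that $Y=\bigoplus_aY_a$, with $s$ the direct sum of standard solutions $s_a$. The block of $F_Y(\varphi_{\overline Y\otimes Y})$ that maps $Y_a\otimes\overline{Y_a}$ to $Y_c\otimes\overline{Y_c}$ is then
\begin{equation}\label{eq.block}
(1\otimes1\otimes s_a^*)(1\otimes\varphi_{\overline{Y_c}\otimes Y_a}\otimes1)(s_c\otimes1\otimes1).
\end{equation}

\subsection{Multipliers and property (T)}\label{subse.mult}

A function $\varphi:\Irr\C\to\mathbb C$ is a \emph{cp-multiplier} if $F_Y(\varphi_{\overline Y\otimes Y})\ge0$ for every object $Y$. This is one of the equivalent descriptions in \cite[\S3]{PV}. By \eqref{eq.block}, positivity for $Y$ implies positivity for the subobjects of $Y$. We call $\varphi$ \emph{normalized} if $\varphi(\one)=1$.

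By definition, $\C$ has \emph{property (T)} if every net of cp-multipliers that tends to $1$ pointwise tends to $1$ uniformly. We quote the following results of Popa and Vaes \cite[\S\S3--5]{PV}.

\begin{theorem}\label{th.PV}
Let $\C$ be a tensor category.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The pointwise product of two cp-multipliers is a cp-multiplier.
\item There is a $C^*$-completion $C_u(\C)$ of $\mathbb C[\C]$ whose states are exactly the extensions of the functionals $\omega_\varphi$, with $\varphi$ a normalized cp-multiplier. In this completion $\|[\alpha]\|\le d(\alpha)$, and $d$ extends to a character.
\item The category $\C$ has property (T) if and only if there is a nonzero projection $p\in C_u(\C)$ with $[\alpha]p=d(\alpha)p$ for all $\alpha$. In that case $\C$ is generated by a single object.
\item The standard invariant of an extremal subfactor $N\subset M$ of finite index has property (T) in the sense of \cite{Pop} if and only if the associated category of $N$-$N$-bimodules has property (T).
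\end{enumerate}
\end{theorem}

In particular, a normalized cp-multiplier satisfies $|\varphi|\le1$.

A \emph{marked tensor category} is a triple $(\C,X,s)$ with two properties. Every simple object occurs in some power $X^k=X^{\otimes k}$, and $s:\one\to X\otimes X$ is such that $(s,s)$ is a standard solution of the conjugate equations. If $Y$ generates $\C$, then $X=Y\oplus\overline Y$ gives a marking. We usually leave $s$ out of the notation. The \emph{Laplacian} is
\[
L=d(X)-[X]\ge0.
\]
Its spectrum in $C_u(\C)$ is $\sigma(\C,X)$, and we put $\kappa(\C,X)=\inf(\sigma(\C,X)\setminus\{0\})$.

\begin{lemma}\label{le.Tcat}
Let $(\C,X)$ be a marked tensor category. Then $\C$ has property (T) if and only if $\kappa(\C,X)>0$.
\end{lemma}
\begin{proof}
Let $\xi$ be a unit vector in a representation of $C_u(\C)$ with $L\xi=0$. Then $\langle[X^k]\xi,\xi\rangle=d(X^k)$ for all $k$. Decomposing $X^k$ and using $\|[\alpha]\|\le d(\alpha)$, we get $[\alpha]\xi=d(\alpha)\xi$ for all $\alpha$. So if $0$ is isolated in the spectrum of $L$, its spectral projection is as in Theorem \ref{th.PV}(c).

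Conversely, let $p$ be such a projection. Then $xp=px=d(x)p$ for all $x$, so $d(p)=1$ and $Lp=0$. By the first paragraph, the only state that vanishes on $L$ is $d$. Hence no state vanishes on $L+p$, and $L+p$ is invertible. It follows that $0$ is isolated in the spectrum of $L$.
\end{proof}

\section{A gap near the bottom of the spectrum reaches the bottom}\label{se.gap}

The following theorem is the main tool of the paper. Its constants depend neither on the size of $u$ nor on the dimension of $X$.

\begin{theorem}\label{th.gap}
Let $\sigma$ be the spectrum of the Laplacian of a marked CQG algebra or of a marked tensor category.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $\lambda\in\sigma$ and $0<\lambda\le1/2$, then $\sigma$ meets $(\lambda,10\lambda)$.
\item If $0<a\le1/2$ and $\sigma\cap(a,10a)=\emptyset$, then $\sigma\cap(0,10a)=\emptyset$. In particular, property (T) holds.
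\end{enumerate}
\end{theorem}

Starting from an eigenstate for $\lambda$, we will construct a state $\omega'$ such that
\begin{equation}\label{eq.double}
\omega'(L)\ge2\lambda-\lambda^2,\qquad \omega'\big((L-2\lambda)^2\big)\le4\lambda^2.
\end{equation}
For quantum groups, $\omega'$ is the convolution square.

\begin{proposition}\label{prop.doublecqg}
For every $\lambda\in\sigma(A,u)$ there is a state $\omega'$ on $C^*(A)$ satisfying \eqref{eq.double}.
\end{proposition}
\begin{proof}
Let $\omega$ be an eigenstate for $\lambda$, with GNS vector $\xi$. Put $\omega'(x)=\langle\Delta(x)(\xi\otimes\xi),\xi\otimes\xi\rangle$. We have
\[
\Delta(b_{ii})=b_{ii}\otimes1+1\otimes b_{ii}+\sum_jb_{ij}\otimes b_{ji},
\]
and hence
\[
\Delta(L)=L\otimes1+1\otimes L-T-T^*,\qquad\text{where }T=\sum_{i,j}b_{ij}\otimes b_{ji}.
\]
By \eqref{eq.L}, $\sum\|b_{ij}\xi\|^2=\sum\|b_{ij}^*\xi\|^2=\lambda$. The Cauchy--Schwarz inequality gives
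\[
\|T(\xi\otimes\xi)\|\le\sum_{i,j}\|b_{ij}\xi\|\,\|b_{ji}\xi\|\le\lambda,
\]
and in the same way $\|T^*(\xi\otimes\xi)\|\le\lambda$. Since $L\xi=\lambda\xi$, we conclude that $\|(\Delta(L)-2\lambda)(\xi\otimes\xi)\|\le2\lambda$. This is the second inequality in \eqref{eq.double}.

For the first, let $B$ be the scalar matrix $(\omega(b_{ij}))$. Then $\omega'(L)=2\lambda-2\re\Tr B^2$. Write $B=-\frac12H+\mathrm iK$ with $H$ and $K$ self-adjoint. The matrix $H$ is obtained by applying $\omega$ to the entries of $b^*b$, so $H\ge0$ and $\Tr H=\lambda$. Therefore
\[
\re\Tr B^2=\tfrac14\Tr H^2-\Tr K^2\le\tfrac14\lambda^2,
\]
and $\omega'(L)\ge2\lambda-\lambda^2/2$.
\end{proof}

For categories we will square a multiplier pointwise. The role of the estimate on $T$ is played by the next lemma.

\begin{lemma}\label{le.cov}
Let $\varphi$ be a normalized cp-multiplier, let $X$ be any object, and put
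\[
E=\varphi_{\overline X\otimes X}-\varphi_{\overline X}\otimes\varphi_X.
\]
Then $\|E\|_2\le\Tr(1-|\varphi_X|^2)$.
\end{lemma}
\begin{proof}
Take $Y=\one\oplus X$, and compress the positive operator $F_Y(\varphi_{\overline Y\otimes Y})$ to $\one\oplus(X\otimes\overline X)$. By \eqref{eq.block}, the result is
\[
\begin{pmatrix}1&w^*\\ w&F_X(\varphi_{\overline X\otimes X})\end{pmatrix},
\qquad w=(1\otimes\varphi_{\overline X})s,\quad w^*=s^*(\varphi_X\otimes1).
\]
The two off-diagonal entries are indeed adjoint, because the matrix is positive. From \eqref{eq.F} we have $ww^*=F_X(\varphi_{\overline X}\otimes\varphi_X)$. Thus $F_X(E)$ is the Schur complement of the upper left entry, and so $F_X(E)\ge0$.

By \eqref{eq.trF}, $\Tr F_X(\varphi_{\overline X\otimes X})=\varphi(\one)\,t^*t=d(X)$. The formula for $w^*$ gives
\[
\Tr(ww^*)=w^*w=s^*(\varphi_X\varphi_X^*\otimes1)s=\Tr|\varphi_X|^2.
\]
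Using the unitarity of $F_X$ and \eqref{eq.21}, we obtain
\[
\|E\|_2=\|F_X(E)\|_2\le\Tr F_X(E)=\Tr(1-|\varphi_X|^2).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop.doublecat}
For every $\lambda\in\sigma(\C,X)$ there is a state $\omega'$ on $C_u(\C)$ satisfying \eqref{eq.double}.
\end{proposition}
\begin{proof}
Let $\omega=\omega_\varphi$ be an eigenstate for $\lambda$. By Theorem \ref{th.PV}, $\omega'=\omega_{\varphi^2}$ is a state. Recall that $\overline X=X$. Let $E$ be as in Lemma \ref{le.cov}, and put
\[
\psi=1-\varphi,\qquad p=\Tr|\psi_X|^2,\qquad q=\Tr(1-|\varphi_X|^2).
\]
We have $\Tr\psi_X=\omega(L)=\lambda$. The identity $|1-z|^2+1-|z|^2=2\re(1-z)$ then gives $p+q=2\lambda$.

The mean of $L$ in the state $\omega'$ is
\begin{equation}\label{eq.mean}
\omega'(L)=\Tr(1-\varphi_X^2)=2\lambda-\Tr\psi_X^2.
\end{equation}
In particular $\Tr\psi_X^2$ is real. Since $\re\psi_X\ge0$, inequality \eqref{eq.21} shows that $\Tr\psi_X^2\le\Tr(\re\psi_X)^2\le\lambda^2$. This proves the first inequality in \eqref{eq.double}.

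Next, $\omega([\alpha][X])=\omega([\alpha])\,\omega([X])$ for all $\alpha$, because $\omega$ is an eigenstate. Let $f$ be any function on $\Irr\C$. Summing over the simple summands $\alpha$ of $X$, with multiplicity, we get
\[
\Tr\big((f_X\otimes1)E\big)=\sum_\alpha f(\alpha)\big(\omega([\alpha][X])-\omega([\alpha])\,\omega([X])\big)=0.
\]
Similarly $\Tr((1\otimes f_X)E)=0$. Applying this with $f=1$ and $f=\psi$ gives
\[
\Tr\big((\varphi_X\otimes\varphi_X)E\big)=\Tr\big((\psi_X\otimes\psi_X)E\big).
\]
The variance of $L$ in the state $\omega'$ is the same as that of $[X]$, so it equals
\[
\Tr\big((\varphi_X\otimes\varphi_X+E)^2\big)-(\Tr\varphi_X^2)^2
=2\Tr\big((\psi_X\otimes\psi_X)E\big)+\Tr E^2.
\]
Now $\|\psi_X\otimes\psi_X\|_2=p$, and $\|E\|_2\le q$ by Lemma \ref{le.cov}. So the variance is at most $2pq+q^2$. By \eqref{eq.mean} we also have $|\omega'(L)-2\lambda|\le p$. Adding the variance and the square of this difference,
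\[
\omega'\big((L-2\lambda)^2\big)\le2pq+q^2+p^2=4\lambda^2.\qedhere
\]
\end{proof}

The rest of the argument is the same in the two settings.

\begin{proof}[Proof of Theorem \ref{th.gap}]
(a) Take $\omega'$ from Proposition \ref{prop.doublecqg} or \ref{prop.doublecat}, and put $m=\omega'(L)$. Since $\lambda\le1/2$, the inequalities \eqref{eq.double} give $m\ge\frac32\lambda$ and $\omega'(L^2)\le4\lambda m$. If $\sigma$ missed $(\lambda,10\lambda)$, then $(L-\lambda)(L-10\lambda)$ would be positive. We would then have
\[
0\le\omega'(L^2)-11\lambda m+10\lambda^2\le10\lambda^2-7\lambda m\le-\tfrac12\lambda^2,
\]
which is absurd.

(b) Let $\lambda$ be the largest point of the nonempty compact set $\sigma\cap[0,a]$. Then $\sigma$ misses $(\lambda,10a)$, and this interval contains $(\lambda,10\lambda)$. By (a), $\lambda=0$. Property (T) follows from Lemma \ref{le.Tcqg} or \ref{le.Tcat}.
\end{proof}

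\begin{remark}
We have not tried to optimize the constant $10$. It cannot be replaced by anything smaller than $4$: for the group algebra of $\mathbb Z/m$ with its usual generator, the ratio of the two smallest nonzero eigenvalues tends to $4$.
\end{remark}

\begin{remark}
The proof of Proposition \ref{prop.doublecqg} uses only that the tensor square of a representation is again a representation. Hence the spectral assertions of Theorem \ref{th.gap} hold in every $C^*$-completion of $A$ on which $\Delta$ is continuous for the minimal tensor norm.
\end{remark}

\section{The spectral gap is lower semicontinuous}\label{se.lsc}

We first say what it means for relations to hold in the limit.

\begin{definition}\label{def.asym}
(a) A net $(A_i,u_i)$ of marked CQG algebras of the same size as $(A,u)$ \emph{asymptotically satisfies the relations of} $(A,u)$ if $\|r(u_i)\|_{C^*(A_i)}\to0$ for every relation $r$ of $(A,u)$.

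(b) A net $(\C_i,X_i,s_i)$ of marked tensor categories \emph{asymptotically satisfies the relations of} $(\C,X,s)$ if there are linear maps
\[
f_i:\Hom(X^k,X^l)\to\Hom(X_i^k,X_i^l),\qquad k,l\ge0,
\]
with the following properties. For each $T$ we have $\limsup_i\|f_i(T)\|<\infty$. Moreover, for all fixed $R$, $T$ and $k$ for which they make sense, the morphisms
\begin{gather*}
f_i(RT)-f_i(R)f_i(T),\qquad f_i(R\otimes T)-f_i(R)\otimes f_i(T),\qquad f_i(T^*)-f_i(T)^*,\\
f_i(1_{X^k})-1_{X_i^k},\qquad f_i(s)-s_i
\end{gather*}
tend to $0$ in norm.
\end{definition}

Both conditions are one-sided: $A_i$ may have additional relations, and $\C_i$ may have additional morphisms. The definition thus covers quotients, increasing systems of relations, and continuous deformations.

\begin{theorem}\label{th.lsc}
Let $M$ be a marked CQG algebra or a marked tensor category, and let $(M_i)$ be a net that asymptotically satisfies the relations of $M$. Then
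\[
\liminf_i\kappa(M_i)\ge\kappa(M).
\]
In particular, if $M$ has property (T), then so does $M_i$ for all large $i$.
\end{theorem}

In view of Theorem \ref{th.gap}, it is enough to control the spectra away from $0$. For categories, this requires moving multipliers from the $\C_i$ to $\C$.

\begin{lemma}\label{le.limit}
In the situation of Definition \ref{def.asym}(b), let $\varphi_i$ be normalized cp-multipliers on $\C_i$. After passing to a subnet, there is a normalized cp-multiplier $\varphi$ on $\C$ such that $\omega_{\varphi_i}([X_i]^k)\to\omega_\varphi([X]^k)$ for all $k$.
\end{lemma}
\begin{proof}
The hypotheses give $d(X_i)=s_i^*s_i\to s^*s=d(X)$. We also have $|\varphi_i|\le1$. After passing to a universal subnet, the limits
\[
\tau(T)=\lim_i\Tr\big((\varphi_i)_{X_i^k}\,f_i(T)\big),\qquad T\in\End(X^k),
\]
therefore exist. They are unchanged if $f_i(T)$ is altered by a net tending to $0$ in norm.

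The endomorphisms $(\varphi_i)_Y$ are natural in $Y$. It follows that $\tau(RT)=\tau(TR)$ for all $T:X^k\to X^l$ and $R:X^l\to X^k$. So if $e\in\End(X^k)$ is a minimal projection of class $\alpha$, the number $\varphi(\alpha)=\tau(e)/d(\alpha)$ depends only on $\alpha$. This defines $\varphi$ on all of $\Irr\C$. We have $\varphi(\one)=1$ and $\tau(T)=\Tr(\varphi_{X^k}T)$. Taking $T=1_{X^k}$ gives the asserted convergence.

It remains to check positivity. By \eqref{eq.block}, it suffices to treat a finite direct sum $Y$ of powers of $X$. Let $Y_i$ be the corresponding sum of powers of $X_i$, and extend $f_i$ and $\tau$ to such sums entrywise. The objects $Y$ and $Y_i$ are self-conjugate. Their standard solutions are built from $s$ and $s_i$ by the same formulas, namely by nesting and taking direct sums. By \eqref{eq.F}, the maps $f_i$ thus asymptotically intertwine $F_Y^{-1}$ and $F_{Y_i}^{-1}$.

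For $R\in\End(Y\otimes Y)$, the unitarity of the Fourier transforms now gives
\begin{align*}
\Tr\big(F_Y(\varphi_{Y\otimes Y})R^*R\big)
&=\tau\big(F_Y^{-1}(R^*R)^*\big)\\
&=\lim_i\Tr\Big((\varphi_i)_{Y_i\otimes Y_i}\,F_{Y_i}^{-1}\big(f_i(R)^*f_i(R)\big)^*\Big)\\
&=\lim_i\Tr\Big(F_{Y_i}\big((\varphi_i)_{Y_i\otimes Y_i}\big)f_i(R)^*f_i(R)\Big)\ \ge\ 0.
\end{align*}
Since $R$ is arbitrary, $F_Y(\varphi_{Y\otimes Y})\ge0$.
\end{proof}

\begin{proposition}\label{prop.usc}
Under the hypotheses of Theorem \ref{th.lsc}, let $I\subset\mathbb R$ be a compact set disjoint from $\sigma(M)$. Then $I$ is disjoint from $\sigma(M_i)$ for all large $i$.
\end{proposition}
\begin{proof}
Write $L_i$ for the Laplacian of $M_i$.

For CQG algebras, let $\mathcal B$ be the quotient of the $C^*$-product $\prod_iC^*(A_i)$ by the ideal of nets tending to $0$. By hypothesis, $u\mapsto(u_i)$ defines a $*$-homomorphism $A\to\mathcal B$. It extends to $C^*(A)$ and takes $L$ to $(L_i)$. Choose a bounded continuous function $g$ that is $0$ on $\sigma(M)$ and $1$ on $I$. Then $g(L)=0$, so $\|g(L_i)\|\to0$. Once this norm is less than $1$, the spectrum of $L_i$ misses $I$.

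For categories, suppose the conclusion fails. Along a subnet there are $\lambda_i\in\sigma(M_i)\cap I$ converging to some $\lambda\in I$. Let $\omega_{\varphi_i}$ be an eigenstate for $\lambda_i$, and let $\varphi$ be given by Lemma \ref{le.limit}. Since $d(X_i)\to d(X)$, we have
\[
\omega_\varphi\big((L-\lambda)^2\big)=\lim_i\omega_{\varphi_i}\big((L_i-\lambda_i)^2\big)=0.
\]
Thus $\lambda\in\sigma(M)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.lsc}]
We may assume $\kappa(M)>0$. Let $0<c<\kappa(M)$, and put $a=\min(1/2,c/10)$. By Proposition \ref{prop.usc}, $\sigma(M_i)$ misses $[a,c]$ for all large $i$. By Theorem \ref{th.gap}(b), it then misses $(0,c]$, so $\kappa(M_i)\ge c$. The last assertion follows from Lemmas \ref{le.Tcqg} and \ref{le.Tcat}.
\end{proof}

\section{Applications}\label{se.appl}

The first two applications use Theorem \ref{th.lsc} for relations that eventually hold exactly. The third uses the room for error, and the fourth comes directly from Theorem \ref{th.gap}.

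\subsection{Finitely presented covers}\label{subse.cover}

Here is Shalom's theorem for discrete quantum groups.

\begin{theorem}\label{th.cover}
Every CQG algebra $A$ with property (T) is a quotient Hopf $*$-algebra of a finitely presented CQG algebra with property (T). More precisely, for every marking $u$ and every $c<\kappa(A,u)$, there is a finitely presented marked CQG algebra $(B,v)$ with $\kappa(B,v)\ge c$ and a surjective Hopf $*$-algebra map $B\to A$ taking $v$ to $u$.
\end{theorem}
\begin{proof}
By Fima's theorem, $A$ has a marking $u$, and $\kappa(A,u)>0$ by Lemma \ref{le.Tcqg}. The sequence $(A_m,u_m)$ of Lemma \ref{le.fp} asymptotically satisfies the relations of $(A,u)$. By Theorem \ref{th.lsc}, we can take $B=A_m$ for any sufficiently large $m$.
\end{proof}

\subsection{Tensor categories and planar algebras}\label{subse.catcover}

Under Tannaka--Krein duality, the relations of a quantum group become the morphisms of its category of corepresentations. Likewise, a relation in a group $\Gamma$ is an isomorphism between two words in the category of $\Gamma$-graded Hilbert spaces. The categorical counterpart of finite presentation is therefore generation by finitely many \emph{morphisms}.

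Let $(\C,X,s)$ be a marked tensor category, and let $m\ge2$. Consider the morphisms between powers of $X$ that can be obtained from the spaces $\Hom(X^k,X^l)$, $k+l\le m$, by composition, tensor products and linear combinations. Let $\C_m$ be the completion of the resulting $*$-category with respect to direct sums and subobjects.

The category $\C_m$ contains $s$ and all of $\End(X)$, so $(\C_m,X,s)$ is a marked tensor category. It is generated by finitely many morphisms. The inclusion extends to a unitary tensor functor $\C_m\to\C$. This functor is \emph{dominant}, meaning that every object of $\C$ is a subobject of an object in its image.

\begin{theorem}\label{th.catcover}
Let $\C$ be a tensor category with property (T). Then $\C$ admits a marking, and for any marking, $\C_m$ has property (T) for all large $m$.
\end{theorem}
\begin{proof}
A marking exists by Theorem \ref{th.PV}(c). For $k+l\le m$, the space $\Hom(X^k,X^l)$ is the same in $\C_m$ as in $\C$. Let $f_m$ be the identity on these spaces and zero on the others. Each of the differences in Definition \ref{def.asym}(b) then vanishes for large $m$, and Theorem \ref{th.lsc} applies.
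\end{proof}

The proof applies to any sequence of marked subcategories in which each $\Hom(X^k,X^l)$ is eventually the whole space. We give two instances. In the first, subfactor planar algebras are spherical, as in \cite{Jon}; they are the standard invariants of extremal subfactors of finite index.

\begin{corollary}\label{cor.planar}
Let $P$ be a subfactor planar algebra with property (T). For all large $m$, the planar subalgebra $P^{(m)}$ generated by the finite-dimensional space $P_{m,+}$ has property (T).
\end{corollary}
\begin{proof}
The even part of $P$ is a marked tensor category. Here $X$ is the object given by two parallel strings, $s$ consists of two nested cups, and $\Hom(X^k,X^l)=P_{k+l,+}$. The same description applies to the subfactor planar algebra $P^{(m)}$, and $P^{(m)}_{j,+}=P_{j,+}$ for $j\le m$. Now apply Theorems \ref{th.lsc} and \ref{th.PV}(d).
\end{proof}

The second instance concerns property (T) for the category of finite-dimensional unitary corepresentations, also known as \emph{central} property (T) \cite{Ara,PV}. Unlike property (T) for the CQG algebra, it does not force Kac type.

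\begin{corollary}\label{cor.central}
A CQG algebra $A$ whose category of corepresentations has property (T) is a quotient of a finitely presented CQG algebra whose category of corepresentations has property (T).
\end{corollary}
\begin{proof}
Mark the category by $(X,s)$, and let $u$ be the matrix of $X$ in an orthonormal basis. Take $(A_m,u_m)$ from Lemma \ref{le.fp}. An intertwiner between tensor powers of $u_m$ also intertwines the corresponding powers of $u$. Conversely, the statement that a given linear map intertwines two powers of $u$ is a finite set of relations, so it holds for $u_m$ when $m$ is large. By finite-dimensionality, each intertwiner space of $u_m$ eventually equals that of $u$. In particular, $(u_m,s)$ is eventually a marking, and Theorem \ref{th.lsc} applies.
\end{proof}

\subsection{Deformations}\label{subse.def}

For quantum groups, openness takes the following form.

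\begin{proposition}\label{prop.open}
Let $(A,u)$ be a marked CQG algebra with property (T), and let $0<c<\kappa(A,u)$. There are a finite set $\mathcal R$ of relations of $(A,u)$ and a number $\delta>0$ with the following property. If $(B,v)$ is a marked CQG algebra of the same size and $\|r(v)\|_{C^*(B)}<\delta$ for all $r\in\mathcal R$, then $\kappa(B,v)\ge c$. In particular, $B$ has property (T) and is of Kac type.
\end{proposition}
\begin{proof}
Otherwise, choose a counterexample for each pair $(\mathcal R,\delta)$. Order the pairs by increasing $\mathcal R$ and decreasing $\delta$. The counterexamples form a net that contradicts Theorem \ref{th.lsc}. The last assertion follows from Lemma \ref{le.Tcqg} and Fima's theorem.
\end{proof}

Thus no sufficiently small deformation of a quantum group with property (T) has $S^2\ne\mathrm{id}$. This holds whether or not the deformation preserves the fusion rules.

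\subsection{Certificates}\label{subse.cert}

For groups, Ozawa \cite{Oza16} characterizes property (T) by the requirement that $L^2-cL$ be a sum of squares for some $c>0$. That element vanishes in the trivial representation. Theorem \ref{th.gap} lets us use a strictly positive element instead. Write $\Sigma^2A$ for the cone of finite sums of elements $x^*x$, $x\in A$.

\begin{proposition}\label{prop.sos}
A marked CQG algebra $(A,u)$ has property (T) if and only if
\[
(L-a)(L-10a)\in\Sigma^2A
\]
for some $0<a\le1/2$.
\end{proposition}
\begin{proof}
If the element is a sum of squares, then $\sigma(A,u)$ misses $(a,10a)$, and Theorem \ref{th.gap}(b) applies.

Conversely, if $0<10a<\kappa(A,u)$, the element is positive and invertible in $C^*(A)$. Every $h=h^*\in A$ with this property lies in $\Sigma^2A$, by a standard separation argument (see \cite{Oza13}), which we recall.

The elements $x$ such that $N-x^*x\in\Sigma^2A$ for some $N>0$ form a subalgebra. It contains the $u_{ij}$ and $u_{ij}^*$ by unitarity, so it is all of $A$. Hence $1$ is an order unit for $\Sigma^2A$. If $h\notin\Sigma^2A$, the Hahn--Banach theorem gives a hermitian functional $\omega$ that is nonnegative on $\Sigma^2A$, with $\omega(1)=1$ and $\omega(h)\le0$. Its GNS representation is by bounded operators, so $\omega$ extends to a state on $C^*(A)$. This contradicts the assumption on $h$.
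\end{proof}

\begin{corollary}\label{cor.alg}
There is an algorithm which, given a finite presentation over $\mathbb Q(\mathrm i)$ of a marked CQG algebra on the generators $u_{ij}$, halts if and only if the algebra has property (T).
\end{corollary}
\begin{proof}
Let $\ell$ be the first expression in \eqref{eq.L}, read in the free $*$-algebra, and put $q_a(z)=(z-a)(z-12a)$. Search for a rational $a\in(0,2/5]$ and an identity with coefficients in $\mathbb Q(\mathrm i)$ of the form
\[
q_a(\ell)=\sum_kx_k^*x_k+\sum_ky_kr_kz_k+e.
\]
Here the $r_k$ are defining relations or their adjoints, and the absolute values of the coefficients of $e$ must add up to less than $a^2$.

Suppose such an identity is found. Monomials in the $u_{ij}$ and $u_{ij}^*$ are contractions, so $q_a(L)\ge-a^2$. The convex function $q_a$ is less than $-a^2$ at both $1.1a$ and $11a$. Hence the spectrum misses $(1.1a,11a)$, and Theorem \ref{th.gap}(b) gives property (T).

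Conversely, suppose property (T) holds, and take a rational $a\in(0,2/5]$ with $12a<\kappa(A,u)$. The proof of Proposition \ref{prop.sos} gives an identity over $\mathbb C$ with $e=0$. Approximating the coefficients of the $x_k$, $y_k$ and $z_k$ by elements of $\mathbb Q(\mathrm i)$ gives an identity of the required kind.
\end{proof}

\section{Principal graphs}\label{se.graphs}

A tensor category with finitely many simple objects has property (T) for trivial reasons, but Theorem \ref{th.gap}(a) still restricts its fusion rules.

\begin{proposition}\label{prop.graph}
Let $N$ be either the fusion matrix of $X$ in a marked tensor category with finitely many simple objects, or the matrix $\Gamma\Gamma^t$, where $\Gamma$ is the even-by-odd adjacency matrix of the principal graph of a finite depth subfactor. Let $\mu_0>\mu_1>\dots>\mu_m$ be the distinct eigenvalues of $N$, and assume $m\ge1$.

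If $j\ge1$ and $\mu_0-\mu_j\le1/2$, then $j<m$ and
\[
\mu_0-\mu_{j+1}<10(\mu_0-\mu_j).
\]
Consequently, $\mu_0-\mu_1>\frac12\,10^{1-m}$.
\end{proposition}
\begin{proof}
The second case is a special case of the first, because $\Gamma\Gamma^t$ is the fusion matrix of the object $X$ in the proof of Corollary \ref{cor.planar}.

In the first case, $C_u(\C)$ is the finite-dimensional algebra $\mathbb C[\C]$, and $N$ is the matrix of multiplication by $[X]$. So $\mu_0=d(X)$ and $\sigma(\C,X)=\{\mu_0-\mu_j:0\le j\le m\}$. The first assertion is now Theorem \ref{th.gap}(a).

In particular, $\mu_0-\mu_m>1/2$. Let $j$ be the least index with $\mu_0-\mu_j>1/2$. Applying the first assertion $j-1$ times gives $1/2<10^{j-1}(\mu_0-\mu_1)$, and $j\le m$.
\end{proof}

For a category with $r\ge2$ simple objects we have $m\le r-1$. The difference between the two largest eigenvalues of $N$ therefore exceeds $\frac12\,10^{2-r}$, however large the dimensions and fusion multiplicities may be.

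\addcontentsline{toc}{section}{References}
\begin{thebibliography}{VDW96}

\bibitem[AW81]{AW}
C.~A. Akemann and M.~E. Walter.
\newblock Unbounded negative definite functions.
\newblock {\em Canad. J. Math.}, 33:862--871, 1981.

\bibitem[Ara18]{Ara}
Y.~Arano.
\newblock Unitary spherical representations of Drinfeld doubles.
\newblock {\em J. Reine Angew. Math.}, 742:157--186, 2018.

\bibitem[BHV08]{BHV}
B.~Bekka, P.~de~la Harpe, and A.~Valette.
\newblock {\em Kazhdan's property (T)}.
\newblock Cambridge University Press, 2008.

\bibitem[Chi12]{Chi}
A.~Chirvasitu.
\newblock Categorical aspects of compact quantum groups.
\newblock arXiv preprint, August 2012.

\bibitem[DSV17]{DSV}
M.~Daws, A.~Skalski, and A.~Viselter.
\newblock Around property (T) for quantum groups.
\newblock {\em Comm. Math. Phys.}, 353:69--118, 2017.

\bibitem[Fim10]{Fim}
P.~Fima.
\newblock Kazhdan's property T for discrete quantum groups.
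\newblock {\em Internat. J. Math.}, 21:47--65, 2010.

\bibitem[Jon99]{Jon}
V.~F.~R. Jones.
\newblock Planar algebras, I.
\newblock arXiv:math/9909027, 1999.

\bibitem[KS97]{KS}
A.~Klimyk and K.~Schm\"udgen.
\newblock {\em Quantum groups and their representations}.
\newblock Springer-Verlag, 1997.

\bibitem[Kna88]{Kna}
S.~Knabe.
\newblock Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets.
\newblock {\em J. Statist. Phys.}, 52:627--638, 1988.

\bibitem[Kye11]{Kye}
D.~Kyed.
\newblock A cohomological description of property (T) for quantum groups.
\newblock {\em J. Funct. Anal.}, 261:1469--1493, 2011.

\bibitem[Li80]{Li}
P.~Li.
\newblock Eigenvalue estimates on homogeneous manifolds.
\newblock {\em Comment. Math. Helv.}, 55:347--363, 1980.

\bibitem[NT13]{NT}
S.~Neshveyev and L.~Tuset.
\newblock {\em Compact quantum groups and their representation categories}.
\newblock Soci\'et\'e Math\'ematique de France, 2013.

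\bibitem[NY16]{NY}
S.~Neshveyev and M.~Yamashita.
\newblock Drinfeld center and representation theory for monoidal categories.
\newblock {\em Comm. Math. Phys.}, 345:385--434, 2016.

\bibitem[Oza13]{Oza13}
N.~Ozawa.
\newblock About the Connes embedding conjecture: algebraic approaches.
\newblock {\em Jpn. J. Math.}, 8:147--183, 2013.

\bibitem[Oza16]{Oza16}
N.~Ozawa.
\newblock Noncommutative real algebraic geometry of Kazhdan's property (T).
\newblock {\em J. Inst. Math. Jussieu}, 15:85--90, 2016.

\bibitem[Pop99]{Pop}
S.~Popa.
\newblock Some properties of the symmetric enveloping algebra of a subfactor, with applications to amenability and property T.
\newblock {\em Doc. Math.}, 4:665--744, 1999.

\bibitem[PSV18]{PSV}
S.~Popa, D.~Shlyakhtenko, and S.~Vaes.
\newblock Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions.
\newblock {\em Int. Math. Res. Not.}, 2018(8):2241--2331, 2018.

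\bibitem[PV15]{PV}
S.~Popa and S.~Vaes.
\newblock Representation theory for subfactors, $\lambda$-lattices and $C^*$-tensor categories.
\newblock {\em Comm. Math. Phys.}, 340:1239--1280, 2015.

\bibitem[Sha00]{Sha}
Y.~Shalom.
\newblock Rigidity of commensurators and irreducible lattices.
\newblock {\em Invent. Math.}, 141:1--54, 2000.

\bibitem[VV19]{VV}
S.~Vaes and M.~Valvekens.
\newblock Property (T) discrete quantum groups and subfactors with triangle presentations.
\newblock {\em Adv. Math.}, 345:382--428, 2019.

\bibitem[VDW96]{VDW}
A.~Van~Daele and S.~Wang.
\newblock Universal quantum groups.
\newblock {\em Internat. J. Math.}, 7:255--263, 1996.

\end{thebibliography}

\end{document}
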